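\documentclass[a4paper,10pt]{article}
\usepackage[text={16.5cm,21.9cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Spherical caps as optimal concentration regions:\\
a two-sided localization approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which regions of given area on the sphere best concentrate a
bandlimited field. When leakage is measured by the largest amplitude outside
the region, we prove that the spherical cap is optimal for every bandwidth and
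every area. This follows from a sharp inequality for the whole distribution of
the field. For Slepian's energy ratio we prove that the cap is the unique
optimal measurable region, for every bandwidth, whenever the complement of the
region has area at most a small absolute constant. For all other areas the
leakage of the cap is minimal up to a factor $(L+1)^2$, where $L$ is the
bandwidth. The proofs cut the sphere into balanced pairs of circular arcs and
transfer each pair to the cap problem by a rational change of variable.
\end{abstract}

\noindent\textbf{Keywords:} concentration problem, spherical cap, bandlimited
field, Faber--Krahn inequality, Remez inequality, localization

\noindent\textbf{Mathematics Subject Classification:} 42C10, 41A17, 33C55, 49Q10

\section{Introduction}

A nonzero bandlimited field on the sphere cannot vanish on a set of positive
area, so part of it leaks out of any region that is not the whole sphere.
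Slepian's concentration problem asks for the field with the least leakage
\cite{SDW}. For a spherical cap the solution is explicit, owing to a commuting
differential operator. This operator was found by Gr\"unbaum, Longhi and
Perlstadt for scalar fields \cite{GLP}, by Jahn and Bokor for tangential vector
fields \cite{JB}, and by Michel, Plattner and Seibert for tensor fields
\cite{MPS}.

Most regions met in practice are not caps. One would therefore like to know
whether the explicit solution for the cap bounds what can be achieved in
\emph{every} region of the same area. Large regions are of interest too, since
satellite data typically cover everything except a small gap \cite{SD}.

On the line, Donoho and Stark conjectured that intervals are optimal \cite{DS}.
Abreu and Speckbacher recently proved this, together with its analogue on the
circle \cite{AS}. On the circle the $L^p$ version is due to Gorbachev and
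Tikhonov \cite{GT}, and the uniform version to Tikhonov and Yuditskii \cite{TY}.
In two dimensions, sharp results are known for spaces of holomorphic functions
\cite{NT,Frank,KNOT}, by a method that does not apply to real bandlimited
functions. For these there are the large sieve estimates of Speckbacher and
Hrycak \cite{SH} and Remez-type inequalities such as those of \cite{KSY}.
Neither identifies an optimal region.

In this paper we prove two results on the optimality of caps, both valid for
every bandwidth and for arbitrary measurable regions.
Theorem~\ref{th:dist} is a sharp bound on the distribution of a bandlimited
field. For every area, it shows that the cap holds the most energy at a
prescribed sidelobe level. Theorem~\ref{th:energy} concerns Slepian's energy
ratio. It shows that the cap is the unique optimal region when the gap is small,
with a threshold independent of the bandwidth.

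Our main tool is a two-sided variant of the localization lemma of Lov\'asz and
Simonovits \cite{LS}. On convex bodies, their lemma yields distribution
inequalities for polynomials, as shown by Nazarov, Sodin and Volberg \cite{NSV}
and by Fradelizi \cite{Fra}. On the sphere, a polynomial of degree $n$ has up to
$2n$ zeros on a single arc, so ordinary needles lose a factor two in the degree.
We avoid this loss by using \emph{pairs} of arcs and folding each pair onto an
interval. The folding adapts Boole's transformation \cite{Boole} and the
Aleksandrov operator \cite{CMR}.

We do not settle the problem for the energy ratio in full. Our threshold for the
gap is $10^{-5}$ of the sphere, and for larger gaps we lose a factor $(L+1)^2$.
Also, although all our inequalities hold for vector and tensor fields, we do not
claim that they are sharp within the class of purely tangential fields.

\section{Preliminaries: energy densities, needles and a change of variable}

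We first write the cap problem in one variable. Then we introduce the
decomposition of the sphere, and finally the rational map that connects the two.
The longer proofs are collected in the appendix.

\subsection{Energy densities and the cap problem}

Let $\Omega$ be the unit sphere and $\sigma$ its area measure, normalized by
$\sigma(\Omega)=1$. Fix $L\ge1$. An \emph{energy density} is a nonnegative
function $F\not\equiv0$ on $\Omega$ that is the restriction of a polynomial of
degree at most $2L$. If $v\ne0$ is a scalar, vector or tensor field composed of
spherical harmonics of degrees $l\le L$, then $F=|v|^2$ is an energy density, by
the Clebsch--Gordan rule. The largest scalar concentration eigenvalue of a
measurable region $R$ is
\[
 \eta_L(R):=\max_v\frac{\int_R|v|^2\dd\sigma}{\int_\Omega|v|^2\dd\sigma},
\]
where $v$ runs over the nonzero scalar fields of bandwidth $L$.

The variable $u=\cos^2(\theta/2)$, with $\theta$ the colatitude, is uniformly
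distributed on $[0,1]$. For $0<g<1$ the cap $C=\{u\ge g\}$ has area $1-g$, and
its least leakage is
\begin{equation}\label{eq:mu}
 \mu:=1-\eta_L(C)=\min\Bigl\{\int_0^gP\Big/\int_0^1P:\
 \deg P\le2L,\ P\ge0\text{ on }[0,1],\ P\not\equiv0\Bigr\}.
\end{equation}
Indeed, the longitudinal mean of $|v|^2$ is such a polynomial $P(u)$.
Conversely, by Luk\'acs' theorem \cite[Theorem 1.21.1]{Sz}, every such $P$
equals $A^2+u(1-u)B^2$ with real $A,B$ of degrees at most $L$ and $L-1$. This is
the longitudinal mean of $|v|^2$ for
$v=A(u)+\frac12B(u)\sin\theta\,e^{\ii\phi}$.

Rescaling \eqref{eq:mu} gives, for every $U>0$,
\begin{equation}\label{eq:model}
 \int_0^{gU}P\ \ge\ \mu\int_0^UP
 \qquad(\deg P\le2L,\ P\ge0\text{ on }[0,U]).
\end{equation}
We also need two upper bounds, where $T_L$ is the Chebyshev polynomial:
\begin{equation}\label{eq:tbounds}
 \mu/g\le g^{2L},\qquad (\mu/g)\,T_L(2/g-1)^2\le(L+1)^2 .
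\end{equation}
The first follows by taking $P=u^{2L}$. For the second, take $P=A^2$ with
$A=T_L(2u/g-1)$. Then $P\le1$ on $[0,g]$, and the Legendre expansion of $A$
gives $A(1)^2\le(L+1)^2\int_0^1A^2$.

\subsection{Balanced needles}

Fix $p\in\Omega$ and project stereographically from $p$, so that
$\mathrm d\sigma=\pi^{-1}(1+|z|^2)^{-2}\dd z$ on $\mathbb R^2$. Circles through
$p$ become lines. On a line at distance $d$ from the origin, let $x$ be the
signed distance from the point nearest the origin, divided by $\sqrt{1+d^2}$.
Then $1+|z|^2=(1+d^2)(1+x^2)$. Hence a real spherical polynomial of degree at
most $n$ restricts to an element of
\[
 \cR_n:=\{P(x)/(1+x^2)^n:\ P\text{ real},\ \deg P\le2n\},
\]
and its value at $x=\infty$ is its value at $p$.

A \emph{needle} is a subset $N=(-\infty,a]\cup[b,\infty)$ of such a line,
equipped with the measure $|w(x)|\dd x$, where
\[
 w(x):=\frac{x-q}{(1+x^2)^2},\qquad a\le q\le b .
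\]
It is \emph{balanced} for a set $G$ if its two halves contain equal spherical
lengths of $G$, that is,
\begin{equation}\label{eq:balance}
 \int_{G\cap N}\frac{\sgn(x-q)}{1+x^2}\dd x=0 .
\end{equation}

\begin{lemma}[two-sided localization]\label{lem:loc}
Let $F$ be an energy density, $t<F(p)$ and $G=\{F<t\}$. For almost every
$\varphi\in[0,\pi)$ there are a needle $N_\varphi$, balanced for $G$, and a
number $c_\varphi>0$ such that every bounded Borel function $h$ satisfies
\begin{equation}\label{eq:loc}
 \int_\Omega h\dd\sigma
 =\int_0^\pi c_\varphi\int_{N_\varphi}h\,|w|\dd x\dd\varphi .
\end{equation}
\end{lemma}

The proof is in \ref{app:loc}. To prove $\int h\dd\sigma\le0$, it is thus enough
to prove it on each balanced needle.

\subsection{The folding map of a balanced needle}\label{sec:fold}

Let $F,t,G$ be as in Lemma~\ref{lem:loc}, and let $N$ be a balanced needle on
which $G$ has positive length. Up to finitely many points, $G\cap N$ is a union
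of nondegenerate compact intervals $I_1,\dots,I_r$. We choose them so that each
lies on one side of $q$ and those on the same side are disjoint. Both sides
occur, by \eqref{eq:balance}. Let $\alpha_j$ be the endpoint of $I_j$ nearer to
$q$ and $\beta_j$ the other one. Put
\begin{equation}\label{eq:Phi}
 \lambda:=\int_{G\cap N}\frac{|y-q|}{1+y^2}\dd y,\qquad
 \gamma:=1-e^{-\lambda},\qquad
 \Phi(x):=\gamma\Bigl(1-e^{-\lambda}\prod_{j=1}^r
 \frac{x-\beta_j}{x-\alpha_j}\Bigr)^{-1}.
\end{equation}
Then $\Phi$ is a rational function of degree $r$ with $\Phi(\infty)=1$. For a
single interval symmetric about $q=0$ one finds $\Phi=x^2/(1+x^2)$, which is the
variable $u$ of the cap problem.

\begin{lemma}\label{lem:fold}
\textup{(i)} The poles of $\Phi$ are simple. They are $\pm\ii$ and one point in
each gap between consecutive intervals on the same side of $q$. For $0<u<1$ the
equation $\Phi(x)=u$ has $r$ simple real roots $x_j(u)\in N\setminus\{q\}$, and
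$w/\Phi'>0$ at each of them. The set $\{0<\Phi<\gamma\}$ is the union of the
interiors of the $I_j$.

\textup{(ii)} There is $\kappa>0$ such that the operator
\[
 \cT f(u):=\kappa\sum_{j=1}^r\frac{f(x_j)\,w(x_j)}{\Phi'(x_j)},\qquad x_j=x_j(u),
\]
satisfies $\cT1=1$ and maps $\cR_n$ to polynomials of degree at most $n$.
Moreover,
\begin{equation}\label{eq:change}
 \kappa\int_{\{0<\Phi<U\}}f\,|w|\dd x=\int_0^U\cT f\dd u,\qquad 0<U\le1 .
\end{equation}

\textup{(iii)} If $x\in\mathbb R\cup\{\infty\}$ and $\gamma\le\Phi(x)\le1$, then
\begin{equation}\label{eq:cheb}
 F(x)\le t\,T_L\bigl(2\Phi(x)/\gamma-1\bigr)^2 .
\end{equation}
\end{lemma}

See \ref{app:fold} for the proof. In particular, $\cT F$ has degree at most $2L$
and is nonnegative on $[0,1]$, although the numerator of $F$ has degree $4L$.

\section{The concentration problem within a region of arbitrary shape}

We now state the two theorems. The first follows directly from the lemmas above.
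The second requires one more estimate, for needles that contain too much of $G$.

\subsection{Formulation of the results}

\begin{theorem}\label{th:dist}
Let $F$ be an energy density and $0<s\le s'\le1$. If $\sigma\{F\le1\}\ge s$, then
\begin{equation}\label{eq:dist}
 \sigma\bigl\{F\le T_L(2s'/s-1)^2\bigr\}\ge s' .
\end{equation}
Consequently, if $\sigma(R)=1-s$ and $F\le1$ outside $R$, then for every
nondecreasing function $\psi\ge0$,
\begin{equation}\label{eq:dolph}
 \int_R\psi(F)\dd\sigma\le\int_s^1\psi\bigl(T_L(2u/s-1)^2\bigr)\dd u .
\end{equation}
Equality holds in both for $F=T_L(2u/s-1)^2$ and the cap $R=\{u\ge s\}$.
\end{theorem}

With $\psi(y)=y$, this says that a cap carrying a Dolph--Chebyshev window
\cite{Dolph} holds the most energy for a given sidelobe level. With $s'=1$,
\eqref{eq:dist} is a sharp Remez inequality.

\begin{theorem}\label{th:energy}
Let $R$ be a measurable region of area $1-g$, where $0<g<1$, and let $C$ be a cap
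of the same area. Let $\mu=1-\eta_L(C)$ and let $F$ be an energy density.

\textup{(a)} For every $g$,
\[
 \int_{\Omega\setminus R}F\dd\sigma\ge\frac{\mu}{(L+1)^2}\int_\Omega F\dd\sigma .
\]

\textup{(b)} If $g\le g_0:=10^{-5}$, then
\[
 \int_{\Omega\setminus R}F\dd\sigma\ge\mu\int_\Omega F\dd\sigma ,
\]
and equality forces $R$ to be a cap up to a null set. In particular,
$\eta_L(R)\le\eta_L(C)$ for every $L\ge1$, with equality only for caps.
\end{theorem}

Both theorems are also sharp for three-component vector fields in the cases
where they are sharp for scalars, since a scalar extremal can be taken as the
radial component.

\subsection{The distribution inequality}

We prove Theorem~\ref{th:dist}. Put $g=s/s'$ and $\tau=T_L(2/g-1)^2\ge1$. If
$\max F\le\tau$, there is nothing to prove. Otherwise let $p$ be a maximum point
of $F$ and $G=\{F<1\}$. The set $\{F=1\}$ is null, so $\sigma(G)\ge s$.

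Consider a balanced needle on which $G$ has positive length. At $x=\infty$,
inequality \eqref{eq:cheb} gives $\tau<T_L(2/\gamma-1)^2$. Hence $\gamma<g$ and
$U:=\gamma/g<1$. By \eqref{eq:cheb} again, $F\le\tau$ on $\{0<\Phi<U\}$. Formula
\eqref{eq:change} with $f=1$ now yields
\[
 \kappa\int_{G\cap N}|w|\dd x=\gamma=gU\le g\,\kappa\int_{\{F\le\tau\}\cap N}|w|\dd x .
\]
So $h=1_G-g\,1_{\{F\le\tau\}}$ has nonpositive integral over this needle. The
same is trivially true of needles on which $G$ has zero length.
Lemma~\ref{lem:loc} gives $\sigma\{F\le\tau\}\ge s/g=s'$, which is
\eqref{eq:dist}.

In terms of the increasing rearrangement $F^*$ on $[0,1]$, we have shown that
$F^*(u)\le T_L(2u/s-1)^2$ for $u\ge s$. Since
$\int_R\psi(F)\dd\sigma\le\int_s^1\psi(F^*)\dd u$, inequality \eqref{eq:dolph}
follows. The stated cases of equality are immediate. \qed

\subsection{The energy problem and its reduction to needles}\label{sec:red}

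Let $p$ be a maximum point of $F$, and normalize $F$ so that $F(p)\ge1$. Put
\[
 t:=\mu/g<1,\qquad G:=\{F<t\},\qquad h:=(1-F/t)_+-g\,(1-F)_+ .
\]
If $\int h\dd\sigma\le0$, then
\begin{equation}\label{eq:chain}
 \int_{\Omega\setminus R}F\dd\sigma
 \ \ge\ tg-t\int_\Omega(1-F/t)_+\dd\sigma
 \ \ge\ tg-tg\int_\Omega(1-F)_+\dd\sigma
 \ =\ \mu\int_\Omega\min(F,1)\dd\sigma .
\end{equation}
By Lemma~\ref{lem:loc} we may check the sign of $\int h$ on balanced needles.
Again, only needles on which $G$ has positive length matter.

Suppose first that $\gamma\le g$, and let $U=\gamma/g\le1$. Applying
\eqref{eq:model} to $\cT F$ and using \eqref{eq:change}, we obtain
\begin{equation}\label{eq:small}
 \kappa\int_N(1-F/t)_+|w|\dd x=\gamma-\frac1t\int_0^\gamma\cT F
 \le g\int_0^U(1-\cT F)=g\kappa\int_{\{0<\Phi<U\}}(1-F)|w|\dd x .
\end{equation}
Hence $\int_Nh|w|\dd x\le0$.

This already proves Theorem~\ref{th:energy}(a). Normalize so that
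$F(p)=(L+1)^2$. By \eqref{eq:tbounds} and \eqref{eq:cheb},
\[
 t\,T_L(2/g-1)^2\le F(p)\le t\,T_L(2/\gamma-1)^2,
\]
so $\gamma\le g$ on every needle. Thus \eqref{eq:chain} holds, and
$\min(F,1)\ge F/(L+1)^2$. \qed

\subsection{Toward the sharp constant: needles with $\gamma>g$}

For part (b) we normalize so that $F(p)=1$. Needles with $\gamma>g$ can now
occur, and for them the interval $[0,\gamma/g]$ extends beyond $\Phi(p)=1$. The
next lemma replaces the missing piece by a point mass at $p$.

\begin{lemma}\label{lem:large}
Let $g\le g_0$ and $F\le1=F(p)$. On a balanced needle with
$\Delta:=\gamma/g-1>0$,
\[
 \int_0^\gamma\cT F\ >\ \mu\Bigl(\int_0^1\cT F+\Delta\Bigr).
\]
\end{lemma}

The proof is given in \ref{app:large}. Since $\gamma-g\Delta=g$, the lemma
implies
\begin{equation}\label{eq:large}
 \gamma-\frac1t\int_0^\gamma\cT F<g\int_0^1(1-\cT F)
 \le g\kappa\int_N(1-F)|w|\dd x .
\end{equation}
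So $\int_Nh|w|\dd x<0$ on these needles. Together with \eqref{eq:small} this
gives $\int h\dd\sigma\le0$, and \eqref{eq:chain} becomes the inequality of
Theorem~\ref{th:energy}(b). The case of equality is treated in \ref{app:eq}.

\section{Concluding remarks}

We have reduced inequalities for arbitrary regions on the sphere to the
one-dimensional cap problem without changing the degree. This identifies the
optimal region for all areas when leakage is measured by the sidelobe level, and
for small gaps when it is measured by energy. In the latter case the sharp
constant is the cap eigenvalue, which can be computed with the commuting
operator of \cite{GLP}.

The result for small gaps is special to dimension two. On the sphere $S^d$, the
field $x_1^L$ leaks a fraction $O(g^{2L+1})$ of its energy into an equatorial
belt of measure $g$. A small cap of the same measure receives at least
$c_{L,d}\,g^{1+4L/d}$ from every field, as one sees by rescaling the numerator,
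of degree $2L$, in stereographic coordinates. For $d\ge3$ the belt is therefore
the better gap when $g$ is small. For $d=2$ the exponents agree.

We expect Theorem~\ref{th:energy}(b) to hold for all $g$. The restriction
$g\le g_0$ enters only in Lemma~\ref{lem:large}, and we have not optimized $g_0$.
The sharp constants for purely tangential fields are also not determined here.

\appendix
\section{Proofs}

\subsection{Proof of the localization lemma}\label{app:loc}

\emph{Rays.} Let $e_\varphi=(\cos\varphi,\sin\varphi)$ and
$n_\varphi=(-\sin\varphi,\cos\varphi)$. Let $k$ be a $C^1$ function with $k'$
Lipschitz and $k(\varphi+\pi)=-k(\varphi)$. Define
\[
 M(z):=\max_\varphi\,\bigl(z\cdot e_\varphi-k(\varphi)\bigr),\qquad
 X(\varphi,y):=y\,e_\varphi+k'(\varphi)\,n_\varphi .
\]
The function $M$ is convex and nonnegative. The lines $X(\varphi,\cdot)$ and
$X(\varphi+\pi,\cdot)$ coincide, with opposite orientations. They are the normals
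of a curve of constant width.

The angle $\varphi$ attains the maximum for $z$ if and only if $z=X(\varphi,y)$
with $y\ge b(\varphi)$, where
\[
 b(\varphi):=\sup_{0<|\tau|\le\pi}B(\varphi,\tau),\qquad
 B(\varphi,\tau):=\frac{k(\varphi)+k'(\varphi)\sin\tau-k(\varphi+\tau)}{1-\cos\tau}.
\]
If $y>b(\varphi)$, it is the only maximizer. The supremum is finite. Letting
$\tau\to0$ shows that $b(\varphi)\ge-k''(\varphi)$ wherever $k''$ exists.

Every $z$ has a maximizer, and it is unique wherever $M$ is differentiable,
hence almost everywhere. The map $X$ is locally Lipschitz, with Jacobian
$|y+k''(\varphi)|$. The area formula gives
\[
 \int_\Omega h\dd\sigma=\frac1\pi\int_0^{2\pi}\!\!\int_{b(\varphi)}^\infty
 h(X(\varphi,y))\,\frac{y+k''(\varphi)}{(1+k'(\varphi)^2+y^2)^2}\dd y\dd\varphi .
\]
We pair the rays of $\varphi$ and $\varphi+\pi$, note that
$-b(\varphi+\pi)\le-k''(\varphi)\le b(\varphi)$, and substitute
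$y=x\sqrt{1+k'(\varphi)^2}$. This is \eqref{eq:loc}, with
$c_\varphi=\pi^{-1}(1+k'(\varphi)^2)^{-1}$. It remains to choose $k$ so that the
needles are balanced.

\emph{Balancing.} Since $F(p)>t$, we have $G\subset\{|z|<\Lambda-1\}$ for some
$\Lambda>1$, and every line meets $\{F=t\}$ in finitely many points. By dominated
convergence,
\[
 \ell(\varphi,d,b):=\int_b^\infty
 \frac{1_G(ye_\varphi+d\,n_\varphi)}{1+d^2+y^2}\dd y
\]
is continuous. It is nonincreasing in $b$. We need the imbalance
\[
 J(\varphi):=\ell\bigl(\varphi,k'(\varphi),b(\varphi)\bigr)
 -\ell\bigl(\varphi+\pi,k'(\varphi+\pi),b(\varphi+\pi)\bigr)
\]
to vanish. We regularize this equation and pass to the limit as in the theory of
viscosity solutions \cite{CIL}.

For $0<\delta<1$, define $b_\delta$ and $J_\delta$ in the same way, but with the
supremum restricted to $\delta\le|\tau|\le\pi$. Then $J_\delta$ is jointly
continuous in $\varphi$ and $k\in C^1$, and it changes sign under
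$\varphi\mapsto\varphi+\pi$. On functions with this antisymmetry, the operator
$k\mapsto-k''$ has a compact inverse from $C$ to $C^1$. Schauder's theorem
therefore provides an antisymmetric solution $k_\delta\in C^2$ of
\[
 -k_\delta''=\Lambda\tanh(J_\delta/\delta),
\]
with $J_\delta$ formed from $k_\delta$. Along a sequence $\delta\to0$ we have
$k_\delta\to k$ in $C^1$, and $k'$ is Lipschitz.

Suppose that $J(\varphi_0)>0$ for this $k$. Then the ray of $\varphi_0$ meets
$G$, so $b(\varphi_0)<\Lambda-1$. Choose $y_0\in(b(\varphi_0),\Lambda)$ so close
to $b(\varphi_0)$ that $J(\varphi_0)$ stays positive when $b(\varphi_0)$ is
replaced by $y_0$. Let $z_0=X(\varphi_0,y_0)$, and let $\varphi_\delta$ maximize
$z_0\cdot e_\varphi-k_\delta(\varphi)$. The maximizer for $k$ is unique, so
$\varphi_\delta\to\varphi_0$ and
$y_\delta:=z_0\cdot e_{\varphi_\delta}\to y_0$. Maximality gives
\[
 b_\delta(\varphi_\delta)\le y_\delta,\qquad -k_\delta''(\varphi_\delta)\le y_\delta .
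\]
Considering each fixed $\tau$, we also see that
$\liminf b_\delta(\varphi_\delta+\pi)\ge b(\varphi_0+\pi)$. Hence
$\liminf J_\delta(\varphi_\delta)>0$. The equation then forces
$-k_\delta''(\varphi_\delta)\to\Lambda>y_0$, a contradiction. Thus $J\le0$
everywhere, and $J\equiv0$ by antisymmetry. \qed

\subsection{Proof of the properties of the folding map}\label{app:fold}

(i) Put
\[
 H(x):=\int_{G\cap N}\frac{\sgn(y-q)}{x-y}\dd y,\qquad
 \chi(x):=e^{-\lambda-H(x)}=e^{-\lambda}\prod_{j=1}^r\frac{x-\beta_j}{x-\alpha_j},
\]
so that $\Phi=\gamma/(1-\chi)$. The balance condition \eqref{eq:balance} gives
\begin{equation}\label{eq:Hi}
 -H(\pm\ii)=\int_{G\cap N}\frac{y\sgn(y-q)}{1+y^2}\dd y=\lambda ,
\end{equation}
and hence $\chi(\pm\ii)=1$.

As $x$ moves from $\alpha_j$ to $\beta_j$, the function $\chi$ goes from
$-\infty$ to $0$ through negative values. Continuing away from $q$, it is
positive. It tends to $+\infty$ at the next interval, or to $e^{-\lambda}$ at
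infinity if there is none. So $\chi$ takes every value in
$(-\infty,e^{-\lambda})$ on each of $r$ disjoint stretches of $N$. Since $\chi$
has degree $r$, it takes each such value exactly once on each stretch, simply,
and nowhere else.

These values correspond to $u\in(0,1)$, the negative ones to $u<\gamma$. Each
root $x_j(u)$ moves away from $q$ as $u$ increases, so $w/\Phi'>0$ there.
Finally, $\chi=1$ at a point of each of the $r-2$ bounded gaps and at $\pm\ii$.
This accounts for all $r$ poles of $\Phi$.

(ii) For $f\in\cR_n$, the function $fw$ is $O(x^{-3})$ at infinity. Its only
poles are $\pm\ii$, of order at most $n+2$. We apply the residue theorem to
$fw/(\Phi-u)$ and expand $1/(\Phi-u)=\sum_m u^m\Phi^{-m-1}$ near $\pm\ii$:
\begin{equation}\label{eq:res}
 \sum_j\frac{f(x_j)w(x_j)}{\Phi'(x_j)}
 =-2\sum_{m=0}^n u^m\,\re\Res_{x=\ii}\frac{fw}{\Phi^{m+1}} .
\end{equation}
This is a polynomial of degree at most $n$. For $f=1$ it is a constant, positive
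by (i), which we call $1/\kappa$. Substituting $x=x_j(u)$ on each stretch gives
\eqref{eq:change}.

(iii) Let $f=2F/t-1$ and $Y=T_{2L}(2\Phi/\gamma-1)$. Then $|f|\le1$ on every
$I_j$. Suppose that $\gamma\le\Phi(x_0)\le1$ and $c:=f(x_0)/Y(x_0)>1$. The
rational function $cY-f$ has at most $2Lr$ poles, counted with multiplicity. On
each $I_j$ the function $Y$ takes the values $\pm1$ alternately at $2L+1$ points,
so $cY-f$ changes sign $2L$ times inside $I_j$. It also vanishes at $x_0$, which
is one zero too many. Hence $f(x_0)\le Y(x_0)$. Since $T_{2L}=2T_L^2-1$, this is
\eqref{eq:cheb}. \qed

\subsection{Proof of the estimate for needles with $\gamma>g$}\label{app:large}

We write $G$ for $G\cap N$. By \eqref{eq:cheb} at infinity and
\eqref{eq:tbounds}, we have $1\le g^{2L}(4/\gamma)^{2L}$. Thus
\[
 g<\gamma\le4g\le4\cdot10^{-5},\qquad \gamma\le\lambda\le\gamma/(1-\gamma).
\]
Define
\[
 Q(P):=\int_0^\gamma P-\mu\int_0^1P .
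\]
Since $\gamma>g$, we have $Q(P)>0$ for every nonzero $P$ of degree at most $2L$
that is nonnegative on $[0,1]$. We must show that $Q(\cT F)>\mu\Delta$.

\medskip\noindent\emph{Step 1: very little of $G$ lies near $p$.}
We use the following form of Cartan's lemma \cite[Chapter I, Theorem 11]{Levin}.
Let $\Psi$ be holomorphic in $|\omega|\le2e\varrho$, with $\Psi(0)=1$ and
$\log|\Psi|\le K$ there, where $K>0$. Let $0<\delta<3e/2$. Then
$\log|\Psi|>-\bigl(2+\log\frac{3e}{2\delta}\bigr)K$ in $|\omega|\le\varrho$,
outside discs whose radii have sum at most $4\delta\varrho$.

Write $F=P_0(x)/(1+x^2)^{2L}$, where $P_0$ is monic of degree $4L$. Since
$F\le1$, the maximum principle for $P_0(x)/(x\pm\ii)^{4L}$ in the two half-planes
gives $|P_0(x)|\le(1+|x|)^{4L}$ on $\mathbb C$. Hence
$\Psi(\omega):=\omega^{4L}P_0(1/\omega)$ satisfies $\Psi(0)=1$ and
$\log|\Psi(\omega)|\le4L|\omega|$. For $y\in G$ with $|y|\ge1$ we have
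$|\Psi(1/y)|\le2^{2L}t\le(2g)^{2L}$.

Take $\varrho=1/Y$ with $Y\ge33$, $K=8eL/Y$ and
$\delta=\frac32e^3(2g)^{Y/(4e)}$. Cartan's lemma shows that the set
$\{1/y:y\in G,\ |y|\ge Y\}$ has length at most
$8\delta/Y\le242\,(2g)^{Y/11}/Y$. Therefore
\[
 \int_{G\cap\{Y\le|y|\le2Y\}}|y|\dd y\le1936\,Y^2(2g)^{Y/11}.
\]
Summing over $Y=33\cdot2^m$, $m\ge0$, we get
\[
 \varepsilon:=\int_{G\cap\{|y|\ge33\}}|y|\dd y\le2\cdot10^7g^3\le g/100 .
\]

It follows that $|q|\le33$. Otherwise the part of $G$ on one side of $q$ would
lie in $\{|y|\ge33\}$, and \eqref{eq:balance} would give
$\int_G(1+y^2)^{-1}\dd y\le2\varepsilon/33^3$. Then \eqref{eq:Hi} would give
$\lambda\le3\varepsilon/33^2<g$, which is false.

Define
\[
 M_0:=\int_G|w|\dd y=\frac\gamma\kappa,\qquad
 M_1:=\int_G|y-q|\dd y,\qquad
 \bar y:=\frac1{M_0}\int_Gy\,|w|\dd y .
\]
Using $1+33^2=1090$, the Cauchy--Schwarz inequality and
$(q+y)^2\le(1+q^2)(1+y^2)$, we obtain
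\begin{equation}\label{eq:moments}
 M_0\le\lambda,\qquad M_1\le1090\lambda+2\varepsilon\le0.05,\qquad
 M_0\,(q+\bar y)^2\le1090\lambda .
\end{equation}

\medskip\noindent\emph{Step 2: mean and variance.}
Since $P_0\ge0$ on $\mathbb R$, it is the squared modulus of a monic complex
polynomial. Thus $F=f^2+f_1^2$ with $f,f_1\in\cR_L$ and $f(\infty)=1$. As
$Q(\cT f_1^2)\ge0$, it suffices to prove that $Q(\cT f^2)>\mu\Delta$. Put
\[
 A:=\cT f,\qquad
 V:=\cT(f^2)-A^2=\kappa\sum_j\bigl(f(x_j)-A(u)\bigr)^2\frac{w(x_j)}{\Phi'(x_j)} .
\]
Then $\deg A\le L$, $\deg V\le2L$, and $V\ge0$ on $[0,1]$.

We compute the leading coefficients. Writing $\ii-q=(y-q)-(y-\ii)$ and using
\eqref{eq:Hi}, we find
\[
 (\ii-q)H'(\ii)=\lambda-\int_G\frac{|y-q|}{(y-\ii)^2}\dd y=2M_0(1-\ii\bar y).
\]
Near $\ii$ we have $1/\Phi\sim H'(\ii)(x-\ii)/\gamma$ and
$w\sim-(\ii-q)/(4(x-\ii)^2)$. Hence
\[
 \rho:=-2\kappa\Res_{x=\ii}\frac w\Phi=1-\ii\bar y .
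\]
Let $c$ be the value of $f/\Phi^L$ at $\ii$. By \eqref{eq:res}, the coefficient
of $u^L$ in $A$ is $\re(\rho c)$. The coefficient of $u^{2L}$ in $V$ is
\begin{equation}\label{eq:lead}
 \re(\rho c^2)-\bigl(\re(\rho c)\bigr)^2=-|\rho|^2(\im c)^2\le0 .
\end{equation}

To recover the value $f(\infty)$ we use a second average,
\[
 \cS f(u):=(1-u)\sum_j\frac{f(x_j)\,(x_j+\bar y)}{(1+x_j^2)\,\Phi'(x_j)}
 =f(\infty)-2(1-u)\sum_{m=0}^{L-1}u^m\,
 \re\Res_{x=\ii}\frac{(x+\bar y)f}{(1+x^2)\Phi^{m+1}} .
\]
The second expression comes from the residue theorem, now with a contribution
from infinity. It shows that $\cS1=1$. It also shows that $\cS f$ is a polynomial
with $\cS f(1)=1$, whose coefficient of $u^L$ is
$2\re\bigl(c(\ii+\bar y)/(2\ii)\bigr)=\re(\rho c)$. So $D:=\cS f-A$ satisfies
\begin{equation}\label{eq:D}
 \deg D\le L-1,\qquad A(1)+D(1)=1 .
\end{equation}

Because $\cS1=1$, the value $D(u)$ is obtained by replacing $f(x_j)$ with
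$f(x_j)-A(u)$ in the definition of $\cS f(u)$. The Cauchy--Schwarz inequality
gives
\[
 D^2\le V\,\frac{(1-u)^2}\kappa\sum_j\frac{(x_j+\bar y)^2}{(x_j-q)\Phi'(x_j)}
 \le2V\,\frac{M_0}\gamma(1-u)^2\bigl[\Sigma_++(q+\bar y)^2\Sigma_-\bigr],
 \qquad \Sigma_\pm:=\sum_j\frac{(x_j-q)^{\pm1}}{\Phi'(x_j)} .
\]

The sum $\Sigma_+$ is the coefficient of $1/x$ in the expansion of
$(x-q)/(\Phi-u)$ at infinity. Hence $(1-u)^3\Sigma_+$ is an affine function of
$u$. It is positive on $(0,\gamma)$, so it is at most twice its mean there. Since
$\int_0^\gamma\Sigma_+=M_1$, we get $(1-u)^3\Sigma_+\le2M_1/\gamma$ on
$(0,\gamma)$. Next, the residue theorem and $\Phi(q)\notin(0,1)$ give
\[
 \Sigma_-=\frac1{1-u}+\frac1{u-\Phi(q)}\le\frac1{u(1-u)} .
\]
With \eqref{eq:moments} we conclude that, for $0<u<\gamma$,
\begin{equation}\label{eq:DV}
 uD^2\le\frac\lambda\gamma\Bigl(\frac{4M_1}{1-\gamma}+2180\Bigr)V\le2200\,V .
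\end{equation}

\medskip\noindent\emph{Step 3: three inequalities for polynomials.}
Let $U=\gamma/g=1+\Delta$. We claim that
\begin{align}
 Q(A^2)&\ge\mu\,\Delta(1+L\Delta)\,A(1)^2,\label{eq:p1}\\
 \int_0^\gamma u^2D^2&\ge\mu\Bigl(\frac{1-\gamma}{2L+1}+\Delta\Bigr)D(1)^2,\label{eq:p2}\\
 Q(V)&\ge(1-5\gamma)\int_0^\gamma V.\label{eq:p3}
\end{align}

For \eqref{eq:p1}, let $A_0$ minimize the positive definite form $Q(A_0^2)$
subject to $\deg A_0\le L$ and $A_0(1)=1$. Then $Q((1-u)A_0B)=0$ whenever
$\deg B<L$. Suppose that $A_0$ has fewer than $L$ zeros in $[0,1]$, counted with
multiplicity, and let $B$ be the monic polynomial with exactly these zeros. Then
$(1-u)A_0B$ has constant sign on $[0,1]$, so $Q$ cannot vanish on it. Hence $A_0$
has $L$ zeros in $[0,1)$, and $A_0(u)\ge u^L$ for $u\ge1$. By \eqref{eq:model},
\[
 Q(A_0^2)\ge\mu\int_1^Uu^{2L}\dd u\ge\mu(\Delta+L\Delta^2).
\]

For \eqref{eq:p2}, let $D_0$ minimize the left-hand side subject to
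$\deg D_0\le L-1$ and $D_0(1)=1$. Then $D_0$ is an orthogonal polynomial of
degree $L-1$ for the weight $u^2(1-u)$ on $[0,\gamma]$. So all $2L$ zeros of
$P=u^2D_0^2$ lie in $[0,\gamma]$. Therefore $P\ge((u-\gamma)/(1-\gamma))^{2L}$ on
$[\gamma,1]$, and $P\ge1$ on $[1,U]$. Now apply \eqref{eq:model}.

For \eqref{eq:p3}, since $\mu\le\gamma$, it is enough to prove
\begin{equation}\label{eq:p4}
 \mu\int_\gamma^1W\le4\gamma\int_0^\gamma W
\end{equation}
for $W=V$. If $\deg V=2L$, then by \eqref{eq:lead} $V$ has a zero $v\ge1$. In
this case $V=(v-u)W$ with $W\ge0$ on $[0,1]$, and multiplication by the
decreasing factor $v-u$ preserves \eqref{eq:p4}. So it suffices to treat
polynomials $W\ge0$ on $[0,1]$ of degree at most $2L-1$.

The cone of such polynomials is generated by its extreme rays, whose elements
have $2L-1$ zeros in $[0,1]$. Let $W$ be one of them. Form $\widetilde W$ by
replacing the factor $|u-z|$ with $u$ for each zero $z\ge2\gamma$. The ratio
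$u/|u-z|$ is at most $\gamma/(z-\gamma)$ on $[0,\gamma]$, and at least this
number on $[\gamma,1]$. Hence \eqref{eq:p4} for $\widetilde W$ implies
\eqref{eq:p4} for $W$. All zeros of $\widetilde W$ lie in $[0,\frac14]$, so
$\widetilde W\le\widetilde W(\frac12)$ on $[0,\frac12]$ and $\widetilde W$
increases on $[\frac12,1]$. Since $\deg(u\widetilde W)\le2L$, we obtain from
\eqref{eq:mu}
\[
 \mu\int_0^1\widetilde W\le2\mu\int_{1/2}^1\widetilde W\le4\mu\int_0^1u\widetilde W
 \le4\int_0^\gamma u\widetilde W\le4\gamma\int_0^\gamma\widetilde W .
\]

\medskip\noindent\emph{Step 4: conclusion.}
By \eqref{eq:p3}, \eqref{eq:DV}, \eqref{eq:p2} and $\gamma\le4\cdot10^{-5}$,
\[
 Q(V)\ge\frac{1-5\gamma}{2200\,\gamma}\int_0^\gamma u^2D^2
 \ge10\mu\Bigl(\frac1{2L+1}+\Delta\Bigr)D(1)^2
 \ge\frac{3\mu(1+L\Delta)}L\,D(1)^2 .
\]
We add \eqref{eq:p1} and use \eqref{eq:D} with the Cauchy--Schwarz inequality:
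\[
 Q(\cT f^2)\ge\mu(1+L\Delta)\Bigl[\Delta A(1)^2+\frac3LD(1)^2\Bigr]
 \ge\frac{\mu(1+L\Delta)}{1/\Delta+L/3}>\mu\Delta .
\]
This proves Lemma~\ref{lem:large}. \qed

\subsection{Proof of the case of equality}\label{app:eq}

Assume that equality holds in Theorem~\ref{th:energy}(b), with
$\max F=F(p)=1$. Then $F$ is not constant, because $\mu<g$. Equality in
\eqref{eq:chain} shows that $\Omega\setminus R=G$ up to a null set. It also shows
that $h$ has integral zero over almost every needle of \ref{app:loc}. We have
$F\equiv1$ on at most finitely many lines. These cover a null set, and we discard
the needles on them.

Consider one of the remaining needles with integral zero. On it $G$ has positive
length, and $\gamma\le g$ because \eqref{eq:large} is strict. By
\eqref{eq:small}, the set $\{0<\Phi<U\}$ fills $N$ up to a null set. This has
three consequences.
\begin{itemize}
\item Since $\Phi(\infty)=1$, we have $U=1$, that is, $\gamma=g$.
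\item The function $\Phi$ has no real pole. Thus $r=2$, and the zeros of $\Phi$
are the endpoints $a$ and $b$.
\item We have $\Phi\le1$ for large $|x|$ of both signs, so $\Phi=1+O(x^{-2})$.
\end{itemize}
Hence $\Phi=(x^2-b^2)/(1+x^2)$ and $a=-b$.

We return to the notation of \ref{app:loc}. For almost every $z$, the maximizing
angle $\varphi$ now satisfies $b(\varphi+\pi)=b(\varphi)\le|z|$. Evaluating
$M\ge0$ at the initial point of the ray of $\varphi+\pi$ gives
$b(\varphi+\pi)+k(\varphi)\ge0$. Therefore
\[
 M(z)=z\cdot e_\varphi-k(\varphi)\le2|z| .
\]
By continuity $M(0)=\max(-k)=0$, and so $k\equiv0$ by antisymmetry. All needles
are then full lines through the origin, and on almost all of them
$\Phi=|z|^2/(1+|z|^2)$. Up to a null set, $G=\{|z|^2/(1+|z|^2)<g\}$. Thus $R$ is
the cap of area $1-g$ centered at $p$. \qed

\end{document}
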